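\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bal}{\mathsf{b}}
\newcommand{\modst}{\operatorname{\underline{mod}}}
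\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HML}{HML}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}

\title{Exotic finite triangulated categories over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be the preprojective algebra of a generalized Dynkin graph with Coxeter number $h$, over an arbitrary field. Twist the usual shift functor on projective $\Lambda$-modules by an automorphism which is the identity modulo the $\lfloor 2h/3\rfloor$-th power of the radical. We prove that the result is the shift functor of a triangulated structure, which is neither algebraic nor topological if the automorphism is not inner. In characteristic zero no other shift functors occur. If the field is also algebraically closed, we classify all triangulated structures in types $\bA$ and $\bL$.
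\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A triangulated category is \emph{algebraic} if it embeds fully and exactly in the stable category of a Frobenius category, and \emph{topological} if it embeds in this way in the homotopy category of a stable model category \cite{Sch}. It is \emph{exotic} if it is neither. A \emph{pretriangulated} category satisfies all the axioms except possibly the octahedral one.

Muro, Schwede and Strickland found the first exotic triangulated categories, among them the finitely generated free $\Z/(4)$-modules \cite{MSS}. Rizzardo and Van den Bergh gave examples which are linear over a field of characteristic zero \cite{RVdB}. Zhang recently gave one over any field, all of whose finitely generated thick subcategories are algebraic \cite{Zha}.

We are concerned with \emph{finite} categories, i.e.~categories $\proj(\Lambda)$ of finite-dimensional projective right modules over a finite-dimensional algebra. D\'iaz Cabrera and Muro constructed, over algebraically closed fields, a pretriangulated structure without models for the preprojective algebra of type $\bL_2$ \cite{DM}. He and Le proved that it is triangulated \cite[Theorem C]{HL}. As far as we know, this is the only finite exotic triangulated category over a field in the literature. We show that it is one case of a general phenomenon.

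Let $k$ be a field and $\Delta$ one of the graphs $\bA_n$ ($n\geq2$), $\bD_n$ ($n\geq4$), $\bE_6$, $\bE_7$, $\bE_8$, $\bL_n$ ($n\geq1$). The last one is $\bA_n$ with a loop at one end. Replace each edge with two opposite arrows $a,\bar a$, and the loop with a single arrow $b=\bar b$. The \emph{preprojective algebra} $\Lambda=P(\Delta)$ is the path algebra of this quiver modulo $\sum_a a\bar a$, see \cite{BES}. We write $\m$ for its radical, $h$ for the Coxeter number, and
\[r=\lfloor 2h/3\rfloor.\]
By convention, $\bL_n$ has the Coxeter number and the exponents of $\bA_{2n}$.

Automorphisms, shift functors and equivalences will always be $k$-linear. The category $\proj(\Lambda)$ has an algebraic triangulated structure whose inverse shift functor is the restriction of scalars $P\mapsto P_\nu$ along a certain automorphism $\nu$, see \cite{Ami,Mur22}. Any other self-equivalence is isomorphic to $P\mapsto P_{\nu\phi}$ for a unique class $[\phi]$ in the outer automorphism group $\Out(\Lambda)$. Let $\Out_i(\Lambda)$ be the normal subgroup formed by the classes of automorphisms inducing the identity on $\Lambda/\m^i$.

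\begin{theorem}\label{thm:main}
Let $k$ be any field and $\phi$ an automorphism of $\Lambda=P(\Delta)$.
\begin{enumerate}
\item If $[\phi]\in\Out_r(\Lambda)$, then $\proj(\Lambda)$ has a triangulated structure with inverse shift functor $P\mapsto P_{\nu\phi}$.
\item If $[\phi]\neq1$, then every triangulated structure with this inverse shift functor is exotic.
\item If $k$ has characteristic zero and $[\phi]\notin\Out_r(\Lambda)$, then there is no pretriangulated structure with this inverse shift functor.
\end{enumerate}
\end{theorem}

Let $\kappa(\Delta)$ be the number of exponents $m$ of $\Delta$ with $h/3<m<h/2$. It is positive except for $\bA_2$, $\bA_3$, $\bA_5$, $\bD_4$, $\bD_6$ and $\bL_1$, and it tends to infinity with $h$.

\begin{corollary}\label{cor:many}
Over any field, $\proj(P(\Delta))$ has at least $\kappa(\Delta)$ pairwise inequivalent exotic triangulated structures.
\end{corollary}

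For instance, $\proj(P(\bA_{h-1}))$ is the stable module category of $k[x]/(x^h)$. It has exotic triangulated structures for $h=5$ and for all $h\geq7$, with the usual shift twisted by
\[x\longmapsto x+x^m,\qquad h/3<m<h/2.\]
In type $\bL_n$, $n\geq2$, one may twist by $b\mapsto b+b^{2n-1}$. For $n=2$ this is the automorphism of \cite{DM}. In these two types we obtain a complete classification.

\begin{theorem}\label{thm:classification}
Let $k$ be algebraically closed of characteristic zero and $\Delta$ of type $\bA$ or $\bL$. Up to equivalence, $\proj(P(\Delta))$ has exactly
\[1+\kappa(\Delta)=\lceil h/2\rceil-\lfloor h/3\rfloor\]
triangulated structures. One is algebraic and the others are exotic.
\end{theorem}

The proofs are arranged as follows. In Section \ref{sec:traces} we reduce Theorem \ref{thm:main}~(1) to the existence of a certain trace. We construct this trace in Section \ref{sec:lattices}. The reason behind the bound is that the shift has weight $h$, and that every exact triangle can be filtered so that each of its three maps has weight $h/3$. Part (2) and Corollary \ref{cor:many} are proved in Section \ref{sec:topological}, part (3) in Section \ref{sec:sharp}, and Theorem \ref{thm:classification} in Section \ref{sec:classification}.

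The idea of twisting by an outer automorphism which acts trivially on the stable module category is due to D\'iaz Cabrera and Muro, and so is the use of MacLane cohomology to exclude models. They check triviality on the list of indecomposable $P(\bL_2)$-modules. Almost all of our algebras are wild, and our construction uses no such list. For the octahedral axiom we rely on a criterion of He and Le, who also used Serre traces to detect its failure \cite{HL}. See \cite{DM2} for another criterion and \cite{Che} for the first examples where the axiom fails.

Two questions remain open. We do not know whether Theorem \ref{thm:main}~(3) holds in positive characteristic. Nor do we know whether the shift functor determines the triangulated structure up to equivalence outside the cases of Theorem \ref{thm:classification}. In particular, we do not exclude exotic structures in types $\bD_4$ and $\bD_6$.

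\section{Triangulations from traces}\label{sec:traces}

Throughout, $\Lambda=P(\Delta)$ is graded by path length, which we call \emph{weight}, and the $e_i$ are the vertex idempotents. We need the following known facts, see \cite{BBK} and \cite[\S2]{BES}. The algebra $\Lambda$ is Frobenius with socle $\Lambda_{h-2}$. The standard complex of projective bimodules attached to its vertices, arrows and relations fits into an exact sequence of graded bimodules
\begin{equation}\label{eq:resolution}
0\to\Lambda_\nu\longrightarrow Q_2\longrightarrow Q_1\longrightarrow Q_0\longrightarrow\Lambda\to0.
\end{equation}
Here $Q_i$ is generated in weight $i$, $\Lambda_\nu$ is generated in weight $h$, and $\nu$ is a graded automorphism whose square is inner. In type $\bL$ it multiplies every arrow by $-1$. The matrices $H_w=(\dim e_i\Lambda_we_j)$ satisfy $H_{w+1}=CH_w-H_{w-1}$ for $0\leq w\leq h-2$, where $C$ is the adjacency matrix. They do not depend on $k$. Hence the ring $\Lambda^{\Z}$ with the same presentation is a free $\Z$-module, and $\Lambda=\Lambda^{\Z}\otimes_{\Z}k$.

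\begin{theorem}[{\cite[Theorem 3.0.1]{EE}, \cite{EuT}}]\label{thm:HH}
Let $k$ have characteristic zero and $0\leq w<h-2$. The weight $w$ parts $Z_w$ of the center and $\HH^1_w$ of the first Hochschild cohomology of $\Lambda$ are one-dimensional if $w=2m-2$ for an exponent $m$, and zero otherwise.
\end{theorem}

Let $\modst(\Lambda)$ be the stable category of $\md(\Lambda)$ and $\Omega$ the syzygy functor. Given self-equivalences $F,F'$ of $\md(\Lambda)$, we say that a natural transformation $\alpha\colon F\to F'$ of functors on $\modst(\Lambda)$ is \emph{liftable} if, for every short exact sequence $\xi$, there is a morphism of short exact sequences $F\xi\to F'\xi$ whose three components represent $\alpha$. Taking sequences with projective middle term, we see that $\alpha$ is then a morphism of exact functors.

\begin{theorem}[{\cite[Theorem 16.4]{Hel}, \cite[Theorem B]{HL}}]\label{thm:Heller}
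Pretriangulated structures on $\proj(\Lambda)$ with inverse shift $(-)_\sigma$ correspond bijectively to isomorphisms of exact functors $\delta\colon(\Omega^3,-\id)\cong(-)_\sigma$ on $\modst(\Lambda)$. If $\delta$ defines a triangulated structure, then $\delta'\colon(\Omega^3,-\id)\cong(-)_{\sigma'}$ does so if and only if $\delta'\delta^{-1}$ is liftable.
\end{theorem}

We will obtain liftable isomorphisms by duality. Let $N=-\otimes_\Lambda\Lambda^\vee$ be the Nakayama functor. For projectives $P,Q$ there is a perfect pairing
\[\langle-,-\rangle\colon\Hom(Q,NP)\times\Hom(P,Q)\to k,\qquad\langle(Nf)dg,a\rangle=\langle d,gaf\rangle.\]

\begin{definition}
Let $F$ be a self-equivalence of $\md(\Lambda)$ and $\Phi=NF$. A \emph{cycle} is a pair of morphisms $P\xrightarrow{\partial}Q\xrightarrow{v}\Phi P$ in $\proj(\Lambda)$ with $(\Phi\partial)v\partial=0$. An \emph{$F$-trace} assigns a scalar $t(\partial,v)$ to each cycle, subject to the following conditions.
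\begin{itemize}
\item[(T1)] It is linear in $v$.
\item[(T2)] Let $(f^0,f^1)$ be a morphism of arrows from $\partial\colon P\to Q$ to $\partial'\colon P'\to Q'$, and let $v\colon Q'\to\Phi P$ satisfy $(\Phi\partial)v\partial'=0$. Then $t(\partial,vf^1)=t(\partial',(\Phi f^0)v)$.
\item[(T3)] If a cycle is upper triangular with respect to decompositions $P=P'\oplus P''$ and $Q=Q'\oplus Q''$, with diagonal entries $(\partial',v')$ and $(\partial'',v'')$, then $t(\partial,v)=t(\partial',v')+t(\partial'',v'')$.
\end{itemize}
It is \emph{non-degenerate} if each simple module is isomorphic to $\im\partial$ for some cycle with $t(\partial,v)\neq0$.
\end{definition}

\begin{proposition}\label{prop:trace}
A non-degenerate $F$-trace yields a liftable natural isomorphism $\alpha\colon F\cong\id$ on $\modst(\Lambda)$.
\end{proposition}

\begin{proof}
Given $\partial\colon P\to Q$, let $M=\im\partial$ and choose $g\colon P_1\to P$ in $\proj(\Lambda)$ with image $\ker\partial$. We first observe that $t(\partial,v)=0$ if $v\partial=0$ or if $v=(\Phi g)y$. In the first case, apply (T2) to $\id_{\Phi P}$ and the morphism $(0,v)$ from $\partial$ to $0\to\Phi P$. In the second, apply it to $y$ and the morphism $(g,0)$ from $P_1\to0$ to $\partial$.

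Since $\Phi P$ is injective, $v\partial\mapsto t(\partial,v)$ is therefore a well-defined linear form on
\[V(\partial)=\{d\colon P\to\Phi P\mid dg=0,\ (\Phi\partial)d=0\}.\]
We call $a\colon FP\to P$ \emph{adapted} if $\langle-,a\rangle$ extends this form. Adapted maps exist. They satisfy $\langle y,\partial aFg\rangle=t(\partial,(\Phi g)y)=0$ for all $y$. Thus $\partial aFg=0$, and $a$ induces a map $\alpha_M\colon FM\to M$.

Let $a'$ be adapted to $\partial'\colon P'\to Q'$. Any morphism $f\colon M\to M'=\im\partial'$ comes from a morphism of arrows $(f^0,f^1)$. By (T2), $a'Ff^0-f^0a$ is orthogonal to all $d\colon P'\to\Phi P$ with $dg'=0$ and $(\Phi\partial)d=0$. The orthogonal of an intersection is the sum of the orthogonals, so
\begin{equation}\label{eq:orthogonal}
a'Ff^0-f^0a\in g'\Hom(FP,P_1')+\Hom(FQ,P')F\partial.
\end{equation}
Hence $\alpha_{M'}Ff-f\alpha_M$ factors through $FQ$. Every module is the image of some $\partial$, so $\alpha$ is well defined and natural on $\modst(\Lambda)$.

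By the horseshoe lemma and its dual, any short exact sequence $M'\hookrightarrow M\twoheadrightarrow M''$ is the sequence of images of $\partial',\partial,\partial''$ for an upper triangular $\partial$. Let $W\subset\Hom(P,\Phi P)$ be the space of strictly upper triangular maps. We claim that some linear form on $\Hom(P,\Phi P)$ vanishes on $W$ and extends the given forms on $V(\partial)$ and on the diagonal subspace $V(\partial')\oplus V(\partial'')$. We only have to check that the value at an upper triangular $d\in V(\partial)$ is the sum of the values at its diagonal entries. The component $M\to\Phi P''$ of the map induced by $d$ factors through $M''\subset Q''$. By injectivity, $d=v\partial$ with $v$ upper triangular, and (T3) proves the claim. The form obtained is $\langle-,a\rangle$ for an upper triangular $a$ which is adapted and has adapted diagonal entries. Thus $\alpha$ is liftable.

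If $M$ is simple and $t(\partial,v)=\langle v,\partial a\rangle\neq0$, then $\alpha_M$ is a non-zero map between simple modules, hence an isomorphism. The five lemma in $\modst(\Lambda)$ and induction on length finish the proof.
\end{proof}

\section{Balanced lattices}\label{sec:lattices}

\begin{theorem}\label{thm:trace}
Let $k$ be any field, let $\phi$ be the identity modulo $\m^r$, and let $F=(-)_{\phi^{-1}}$. There exists a non-degenerate $F$-trace.
\end{theorem}

Evaluating the isomorphism of Proposition \ref{prop:trace} at $M_{\nu\phi}$, we get a liftable isomorphism $M_\nu\cong M_{\nu\phi}$. Hence Theorem \ref{thm:main}~(1) follows from Theorems \ref{thm:trace} and \ref{thm:Heller}. The rest of this section proves Theorem \ref{thm:trace}.

Conjugating by the unit $\sum_ie_i\phi(e_i)\in1+\m^r$, we may assume that $\phi$ fixes the $e_i$. In this section $w=r-1\geq1$ and $\epsilon=1/6$. Since $3r\geq2h-2$ and $h\geq3$,
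\begin{equation}\label{eq:inequality}
h-2-w<h/3-\epsilon<h/3\leq h-2.
\end{equation}
Weights will lie in $\epsilon\Z$, and the weight shift is $L(a)_b=L_{a+b}$. Let $\lambda$ be a central variable of weight $-\epsilon$ and cohomological degree $0$.

We start with a model for the algebraic structure. In Dynkin type, its cohomology is known from \cite{Her}.

\begin{lemma}\label{lem:model}
There is a DG algebra $\cA$ with integer weights such that:
\begin{enumerate}
\item $H^*\cA=\bigoplus_{n\in\Z}\iota^n\Lambda$, with $\iota$ a unit of degree $-1$ and weight $h$.
\item Forgetting weights, $H^0\colon\perf(\cA)\to\proj(\Lambda)$ is an equivalence.
\item There is an exact triangle $\cA\to\cA'(1)\to\cA(2)\to\cA[1]$ of weight graded modules, where $\cA'$ is a finite direct sum of modules $e_i\cA$.
\item The DG $k[\lambda]$-algebra $\cO=\cA[\lambda]$ has a weight preserving quasi-isomorphism $\psi\colon\cO\to\cO$ which fixes the $e_i$, is the identity modulo $\lambda^{6w}$, and induces $\phi$ on $H^0\cA$ at $\lambda=1$.
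\end{enumerate}
\end{lemma}

\begin{proof}
Add to the quiver of $\Lambda$ a loop $y_i$ of degree $-1$ and weight $2$ at each vertex. Let $\Gamma$ be the path algebra with $dy_i=e_i\sum_aa\bar a$, and let $J$ be the kernel of $\Gamma\to H^0\Gamma=\Lambda$. The standard bimodule resolution of a tensor algebra identifies $\Lambda\otimes^{\mathbf L}_\Gamma\Lambda$ with $Q_2\to Q_1\to Q_0$. Therefore $J\otimes^{\mathbf L}_\Gamma\Lambda\cong\Lambda_\nu[1]$ and $H^{-1}\Gamma\cong\Lambda_\nu$. Let $\iota$ be a cocycle of weight $h$ representing $1\in\Lambda_\nu$. The cone of $\iota\colon\Gamma[1]\to J$ is bounded above and killed by $-\otimes^{\mathbf L}_\Gamma\Lambda$, so it is acyclic. Thus $H^*\Gamma=\bigoplus_{n\geq0}\iota^n\Lambda$ is a twisted polynomial ring.

Define $\cA$ by freely adjoining to $\Gamma$ the four entries of a contracting homotopy $\eta$ of the cone of $\iota\colon\Gamma(-h)[1]\to\Gamma$. This is the endomorphism algebra of $\Gamma$ in the Drinfeld quotient by that cone \cite{Dri}, i.e.~the derived localization at $\iota$. The Ore condition holds, so $H^*(X\otimes^{\mathbf L}_\Gamma\cA)=H^*(X)[\iota^{-1}]$ for all $X$, see \cite[\S7.2.3]{Lur}. This gives (1), and also $\Lambda_0\otimes^{\mathbf L}_\Gamma\cA=0$. The kernel of $\Gamma\to\Lambda_0$ is the cone of a map from $\Gamma(-2)$ to a sum of modules $e_i\Gamma(-1)$, one for each arrow. This gives (3).

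For $X$ in $\perf(\cA)$, the spectral sequence with $E_2^{p,q}=\Ext^p_\Gamma(\Lambda_0,H^qX)$ converges to zero and is concentrated in $0\leq p\leq2$. Hence $\Ext^1_\Lambda(\Lambda_0,H^0X)=E_2^{1,0}=0$. So $H^0X$ is injective, hence projective, and $X$ is a retract of a finite free module. This gives (2).

Lift each $\phi(a)$ to $a+\sum_{i\geq w}\phi_i(a)$, where $\phi_i(a)$ is a combination of paths of length $i+1$ parallel to $a$. Put $\psi(a)=a+\sum\lambda^{6i}\phi_i(a)$. The ideal of relations is homogeneous, so each coefficient of the polynomial $\psi(dy_j)-dy_j$ is a coboundary in $e_j\Gamma e_j$. We can thus define $\psi(y_j)\equiv y_j$ modulo $\lambda^{6w}$, and we get $\psi\colon\Gamma\to\cO$. The class of $\psi(\iota)$ lies in $\iota(1+\m[\lambda])$, so it is a unit. Hence the endomorphism complex $E$ of the cone of $\psi(\iota)$ over $\cO$ is acyclic, and so is $\lambda^{6w}E\cong E$. The cocycle $d_E\eta-1$ lies in $\lambda^{6w}E$. Therefore this cone has a homogeneous contracting homotopy congruent to $\eta$ modulo $\lambda^{6w}$, which we take as $\psi(\eta)$. Finally, $\psi$ is unipotent on each of the finite-dimensional bihomogeneous parts of $H^*\cO$.
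\end{proof}

Let $\cL$ be the derived $\infty$-category of weight graded right $\cO$-modules, and $\cT$ the $\infty$-category of perfect $\cA$-modules without weights. We identify the homotopy category of $\cT$ with $\proj(\Lambda)$. Morphism groups and equations always refer to homotopy categories. We have
\begin{equation}\label{eq:homs}
\Hom(\cO(a),\cO(b)[n])=H^n(\cA)_{\geq b-a},\qquad\cO[1]\cong\cO(h),
\end{equation}
and the weights of $H^n\cA$ are integers in $[-nh,-nh+h-2]$.

The \emph{generic fiber} of $L\in\cL$ is the $\cA$-module $|L|=L/(\lambda-1)$. This functor has a fully faithful right adjoint $X\mapsto\widehat X$, which takes $|L|$ to $L[\lambda^{-1}]$. For perfect $L$ and $L'$,
\begin{equation}\label{eq:generic}
\Hom(|L|,|L'|)=\operatorname*{colim}_{a\to\infty}\Hom(L(a),L'),
\end{equation}
where the transition maps come from $\lambda\colon L(\epsilon)\to L$.

Let $\cA^\vee$ be the bigraded dual of $\cA$. Let $\cB$ be the $\cO$-bimodule $\cA^\vee[\lambda](2-h)$ with its left action twisted by $\psi$. A homogeneous Frobenius form on $\Lambda$ shows that $\cB\cong\cO$ in $\cL$. Since $\psi$ is a quasi-isomorphism, $-\otimes^{\mathbf L}_{\cO}\cB$ is a self-equivalence of $\cL$. On generic fibers it induces $NF$, so we denote it by $\Phi$ too. We omit weight shifts of morphisms from the notation.

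\begin{lemma}\label{lem:tr}
For $L$ perfect and $a\in\{h/3-\epsilon,h/3\}$ there are linear forms
\[\tr\colon\Hom(L,\Phi L(a))\to k,\]
invariant under weight shifts, such that $\tr(gf)=\tr((\Phi f)g)$ and $\tr(\lambda d)=\tr(d)$ whenever these make sense. If $L=e_i\cO$, then $\tr(d)$ is the value of $|d|\in e_i\Lambda^\vee e_i$ at $1$.
\end{lemma}

\begin{proof}
The usual supertrace of a morphism $L\to L\otimes_{\cO}\cB(a)$ is a class of weight $a$ in $H^0(\cB/[\cO,\cB])$. It is $k[\lambda]$-linear and cyclically invariant. As $\psi$ is the identity modulo $\lambda^{6w}$, evaluation at $1\in\cA$ defines a chain map
\[\cB/[\cO,\cB]\longrightarrow\bigl(k[\lambda]/(\lambda^{6w})\bigr)(2-h).\]
By \eqref{eq:inequality}, the weight $a$ part of the target has basis $\lambda^{6(h-2-a)}$. We let $\tr$ be the coefficient of this element.
\end{proof}

This is the only place where the size of $r$ matters. To use the lemma, we must lift cycles to $\cL$ with the right weight.

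For $s\in\epsilon\Z$, let $\cL_{\geq s}$ be the closure of $\{\cO(a)\mid a\geq s\}$ under colimits and extensions. It is the aisle of a $t$-structure, and
\[\cL_{\geq s}(a)=\cL_{\geq s+a},\qquad\cL_{\geq s}[1]=\cL_{\geq s+h},\qquad\Phi\cL_{\geq s}=\cL_{\geq s}.\]

\begin{lemma}\label{lem:heart}
Fix $s$, and put $T=\bigoplus_{s\leq a<s+2}\cO(a)$ and $\pi_n=\Hom(T[n],-)$. The $\pi_n$ are the homology functors of this $t$-structure. If $\bigoplus_n\pi_nL$ is finite-dimensional, then $L$ is perfect and $|L|=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model}~(3), $T$ is a compact generator of $\cL$, and it generates $\cL_{\geq s}$ under colimits and extensions. By \eqref{eq:homs}, $\Hom(T,T[n])=0$ for $n>0$. This proves the first assertion, and the heart is the module category of the finite-dimensional algebra $\End(T)$.

It remains to treat simple objects of the heart. We have $\Hom^*(\cO(b),e_i\cA(a))=e_iH^*(\cA)_{a-b}$. The space $e_iH^*\cA$ vanishes in weights $-1$ and $h-1$, and it is one-dimensional and of degree $0$ in weights $0$ and $h-2$. Hence
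\[e_i\cA(a)\quad(s\leq a<s+1),\qquad e_i\cA(a+h-2)\quad(s+1\leq a<s+2)\]
are pairwise non-isomorphic one-dimensional objects of the heart. There are as many as indecomposable summands of $T$, so they are all the simples. Each is the cone of $\lambda$ on a perfect object.
\end{proof}

Let $\cL^\to$ be the $\infty$-category of arrows $L=(\partial\colon L^0\to L^1)$ in $\cL$. Such an arrow is \emph{perfect} if its source and target are. Rotation of cofiber sequences is a self-equivalence $\rho$ of $\cL^\to$. We write $\rho^iL=(L^i\to L^{i+1})$, so that $L^{i+3}\cong L^i[1]$. Define
\[\cU_s=\{L\mid L^i\in\cL_{\geq s+ih/3}\text{ for }i=0,1,2\},\qquad GL=\Phi\rho^{-1}L(h/3).\]
The condition defining $\cU_s$ then holds for all $i\in\Z$. Therefore $G\cU_s=\cU_s$. The subcategory $\cU_s$ is presentable and closed under colimits and extensions, so it is the aisle of a $t$-structure \cite[Proposition 1.4.4.11]{Lur}. Its truncation functor $\beta_s\colon\cL^\to\to\cU_s$ commutes with $G$.

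\begin{proposition}\label{prop:balanced}
Let $L\in\cL^\to$ be perfect. Then $\beta_sL$ is perfect, and $\beta_sL\to L$ is invertible on generic fibers. Moreover, $\beta_sL\cong L$ for $s\ll0$ and $\beta_sL\cong\beta_s(L[\lambda^{-1}])$ for $s\gg0$.
\end{proposition}

\begin{proof}
Let $\cV$ be the aisle defined by $L^1,L^2\in\cL_{\geq s}$. Up to $\rho$, it is the aisle of the pointwise $t$-structure on arrows. We have $\cV[1]\subset\cU_s\subset\cV$. Let $C$ be the cofiber of $\beta_sL\to L$, and let $i\in\{1,2\}$. By the first inclusion, $\pi_nC^i=0$ for $n>0$. By the second, $\pi_nL^i\to\pi_nC^i$ is onto for $n\leq0$. The $\pi_nL^i$ are finite-dimensional and vanish for $n\ll0$. So $C$ is perfect and $|C|=0$ by Lemma \ref{lem:heart}.

A perfect object lies in $\cL_{\geq s}$ for $s\ll0$. The quotient $\cO[\lambda^{-1}]/\cO$ is right orthogonal to $\cL_{\geq0}$, because $H^{\leq0}\cA$ has no negative weights. Hence $L[\lambda^{-1}]/L$ is right orthogonal to $\cV\supset\cU_s$ for $s\gg0$. The last two assertions follow.
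\end{proof}

Every $X\in\cT^\to$ is the generic fiber of a perfect arrow, by \eqref{eq:generic}. Since $\lambda$ is invertible on $\widehat X$, we have $\beta_s\widehat X\cong(\beta_0\widehat X)(s)$. By Proposition \ref{prop:balanced}, the \emph{balanced lattice}
\[\bal X=\beta_0\widehat X\]
is thus perfect, with generic fiber $X$. The functor $\bal$ is $k$-linear and commutes with $G$, which acts on $\cT^\to$ as $\Phi\rho^{-1}$.

We will compare other lattices with this one by small steps, in the spirit of Langton's elementary modifications \cite{Lan}. The compatibility between $t$-structures and weight shifts used above is modeled on that for graded matrix factorizations \cite{KST}.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Every homotopy commutative square comes from a morphism of arrows. Hence, for $X,X'\in\cT^\to$, a map $v\colon X'^1\to\Phi X^0$ is the component $u^1$ of some $u\colon X'\to GX$ if and only if $(\Phi\partial)v\partial'=0$. The same holds in $\cL^\to$, with the weight shift.

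Given a cycle $(\partial,v)$, regard $\partial$ as an object $X$ of $\cT^\to$, choose $u\colon X\to GX$ with $u^1=v$, and put
\[t(\partial,v)=\tr\bigl((\bal u)^1\,\partial_{\bal X}\bigr).\]
To see that the choice of $u$ is irrelevant, suppose that $u^1=0$. Then $u$ factors through an arrow with zero target. The functor $Y\mapsto(Y\to0)$ is right adjoint to $L\mapsto L^0$ and sends $\cL_{\geq0}$ into $\cU_0$, so it commutes with truncation. Thus $\bal$ preserves arrows with zero target, and $(\bal u)^1=0$.

Condition (T1) is now clear. For (T2), lift the data to $f\colon X\to X'$ and $u\colon X'\to GX$, and mark images under $\bal$ with a tilde. By Lemma \ref{lem:tr},
\[\tr(\tilde u^1\tilde f^1\tilde\partial)=\tr(\tilde u^1\tilde\partial'\tilde f^0)=\tr((\Phi\tilde f^0)\tilde u^1\tilde\partial').\]

Define a \emph{lattice} of $(\partial,v)$ to be any pair $L^0\xrightarrow{\tilde\partial}L^1\xrightarrow{\tilde v}\Phi L^0(h/3)$ of maps between perfect objects, with $(\Phi\tilde\partial)\tilde v\tilde\partial=0$ and with generic fiber $(\partial,v)$. We have just constructed one. We claim that every lattice satisfies
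\begin{equation}\label{eq:any}
t(\partial,v)=\tr(\tilde v\tilde\partial).
\end{equation}
Choose $u\colon L\to GL$ with $u^1=\tilde v$. Put $L_s=\beta_sL$, $u_s=\beta_su$ and $d_s=u_s^1\partial_{L_s}$. The identity of $L$ and $\lambda\colon L(\epsilon)\to L$ lift uniquely to
\[f\colon L_{s+\epsilon}\to L_s,\qquad g\colon L_s(\epsilon)\to L_{s+\epsilon}.\]
By the universal property of truncations, $fg=\lambda$, $gf=\lambda$ and $u_sf=(Gf)u_{s+\epsilon}$. Hence $d_sf^0=(\Phi f^0)d_{s+\epsilon}$, and Lemma \ref{lem:tr} gives
\[\tr(d_s)=\tr(d_sf^0g^0)=\tr((\Phi g^0)d_sf^0)=\tr(\lambda d_{s+\epsilon})=\tr(d_{s+\epsilon}).\]
By Proposition \ref{prop:balanced}, $\tr(d_s)$ equals $\tr(\tilde v\tilde\partial)$ for $s\ll0$ and $t(\partial,v)$ for $s\gg0$. This proves \eqref{eq:any}.

For (T3), take lattices $L'$ and $L''$ of the diagonal cycles. By \eqref{eq:generic}, the off-diagonal entries of $\partial$ and $v$ lift after replacing $L''$ with $L''(a)$ for large $a$. The off-diagonal entry of $(\Phi\tilde\partial)\tilde v\tilde\partial$ has zero generic fiber, so it vanishes if we increase $a$ further. We obtain an upper triangular lattice of $(\partial,v)$, and (T3) follows from \eqref{eq:any}.

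Finally, let $\partial\colon e_i\Lambda\to\Phi(e_i\Lambda)$ be the element of $e_i\Lambda^\vee e_i$ which takes the coefficient of $e_i$. Its image is the simple module at $i$, and $(\Phi\partial)\partial=0$. It has weight $h-2\geq h/3$ in $H^0\cB$, so it lifts to $\tilde\partial\colon e_i\cO\to\Phi(e_i\cO)(h/3)$. We have $(\Phi\tilde\partial)\tilde\partial=0$, since $H^*\cO$ has no $\lambda$-torsion. By \eqref{eq:any} and Lemma \ref{lem:tr}, $t(\partial,\id)=1$. Thus $t$ is non-degenerate.
\end{proof}

\section{No topological models}\label{sec:topological}

Small algebraic triangulated categories are topological \cite{Sch}. Therefore the next result implies Theorem \ref{thm:main}~(2).

\begin{theorem}
Let $k$ be any field. If $\proj(\Lambda)$ has a topological triangulated structure with inverse shift $(-)_\sigma$, then $[\sigma]=[\nu]$ in $\Out(\Lambda)$.
\end{theorem}

We start as in \cite[\S4]{DM}. There, $k$ is perfect, and $\sigma$ and all modules are defined over $\Z$. We avoid these hypotheses by restricting to $\Lambda^{\Z}$ and looking only at simple modules.

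\begin{proof}
For each module $M$ there is an edge morphism from MacLane cohomology,
\[\HML^3(\Lambda,\Lambda_\sigma)\longrightarrow\Ext^3_\Lambda(M,M_\sigma).\]
It evaluates a cocycle on the first three differentials of a projective resolution of $M$. For a topological structure, there is one class $\eta$ whose image is Heller's isomorphism $\delta_M$ for all $M$ \cite[Proposition 7.2 and Remark 7.3]{Mur20}.

As $\Lambda^{\Z}$ is $\Z$-free, there is a spectral sequence
\[\HH^p_{\Z}(\Lambda^{\Z},\HML^q(\Z,\Lambda_\sigma))\Longrightarrow\HML^{p+q}(\Lambda^{\Z},\Lambda_\sigma),\]
see \cite[Theorem 4.1]{PW} and \cite[Theorem 9.2.1]{BP}. Its rows $q=1,2$ vanish, and the third MacLane cohomology of a prime field is zero \cite{Bok}. So
\[\HH^3_{\Z}(\Lambda^{\Z},\Lambda_\sigma)\longrightarrow\HML^3(\Lambda^{\Z},\Lambda_\sigma)\longrightarrow\HML^3(\Z,\Lambda_\sigma)\]
is exact, and $\eta$ restricts to zero over $\Z$ because $\Z\to\Lambda$ factors through the prime field. The restriction of $\eta$ to $\Lambda^{\Z}$ thus comes from a class
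\[\eta'\in\HH^3_{\Z}(\Lambda^{\Z},\Lambda_\sigma)=\HH^3_k(\Lambda,\Lambda_\sigma).\]

A simple module $S$ has a projective resolution defined over $\Lambda^{\Z}$. Its edge morphism therefore factors through the restriction to $\Lambda^{\Z}$, and it sends $\eta'$ to $\delta_S$. By \eqref{eq:resolution}, $\eta'$ is represented by a bimodule map $f\colon\Lambda_\nu\to\Lambda_\sigma$, and $S\otimes_\Lambda f\colon\Omega^3S=S_\nu\to S_\sigma$ represents $\pm\delta_S$. This map is non-zero for every $S$. By Nakayama's lemma $f$ is onto, hence an isomorphism.
\end{proof}

We now produce outer automorphisms. Let $w\geq1$. As before, each class in $\Out_{w+1}(\Lambda)$ has a representative which fixes the $e_i$ and is the identity modulo $\m^{w+1}$. It has the form $\id+D+\cdots$, where the \emph{leading term} $D$ is a derivation of weight $w$ and the omitted terms have higher weight.

\begin{lemma}\label{lem:leading}
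Leading terms define an injective homomorphism
\[\Out_{w+1}(\Lambda)/\Out_{w+2}(\Lambda)\longrightarrow\HH^1_w.\]
It is bijective if $w+1\geq r$.
\end{lemma}

\begin{proof}
Suppose that conjugation by a unit $u$ has the above form. The components of $u$ of weight less than $w$ are then central. Dividing by their sum, we get $u=1+u_w+\cdots$ and $D=[u_w,-]$. Conversely, an inner leading term $[u_w,-]$ is removed by conjugating with $1-u_w$. This proves the first claim. Each class in $\HH^1_w$ contains a derivation $D$ of weight $w$ killing the $e_i$. If $w+1\geq r$, then $D(\Lambda)^2\subset\m^{2r}=0$, so $\id+D$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Let $m$ be an exponent with $h/3<m<h/2$, so that $2m-1\geq r$. The Hochschild complex of $\Lambda^{\Z}$ consists of finitely generated free graded abelian groups. By Theorem \ref{thm:HH} and universal coefficients, $\HH^1_{2m-2}\neq0$ over every field. Lemma \ref{lem:leading} gives $[\phi_m]\in\Out_{2m-1}(\Lambda)\setminus\Out_{2m}(\Lambda)$, and hence an exotic triangulated structure with inverse shift $(-)_{\nu\phi_m}$.

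Equivalent structures have conjugate shift functors. The class $[\nu]$ is central in $\Out(\Lambda)$, by uniqueness of the minimal bimodule resolution of $\Lambda$. The $[\phi_m]$ are pairwise non-conjugate because the $\Out_i(\Lambda)$ are normal.
\end{proof}

\begin{example}\label{ex:A}
Let $R=k[x]/(x^h)$. Under the well-known equivalence $\proj(P(\bA_{h-1}))\simeq\modst(R)$, the vertices are the modules $X_i=k[x]/(x^i)$, $0<i<h$. Up to sign, the arrows are the projections $p_i\colon X_{i+1}\to X_i$ and the inclusions $q_i\colon X_i\to X_{i+1}$. Multiplication by $x$ is a central element of weight $2$.

For $h/3<m<h/2$, the substitution $x\mapsto x+x^m$ fixes $p_i$ and multiplies $q_i$ by $1+x^{m-1}$. Suppose its leading term were the commutator with $\sum c_ix^{m-1}e_i$. Both $x^{m-1}p_m$ and $x^{m-1}q_m$ are stably non-zero. The first forces $c_m=c_{m+1}$ and the second forces $c_m\neq c_{m+1}$. So the leading term is not inner, and we may take this automorphism as $\phi_m$.

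In type $\bL_n$, $n\geq2$, the element $b^{2n-1}$ lies in the socle, so $b\mapsto b+b^{2n-1}$ defines a class in $\Out_r(\Lambda)$. As in \cite{DM}, it is non-trivial because the corner algebra $k[b]/(b^{2n})$ at the loop is commutative.
\end{example}

\section{No other shift functors}\label{sec:sharp}

In this section $k$ has characteristic zero. By Theorem \ref{thm:Heller}, the following result implies Theorem \ref{thm:main}~(3).

\begin{theorem}\label{thm:sharp}
If $(-)_\phi$ is isomorphic to the identity as an exact functor on $\modst(\Lambda)$, then $[\phi]\in\Out_r(\Lambda)$.
\end{theorem}

Together with Section \ref{sec:lattices}, this shows that $\Out_r(\Lambda)$ is the kernel of the map from $\Out(\Lambda)$ to the stable Picard group considered in \cite{DM}.

Splicing \eqref{eq:resolution} with its twist by $\nu$ gives a class $\upsilon\in\HH^6(\Lambda,\Lambda)$ of weight $-2h$. It generates $\HH^6$ over the center and induces stable isomorphisms $\upsilon_M\colon\Omega^6M\to M$. Let $\theta$ be the Euler derivation, which multiplies by the weight. The next formula is part of Eu's computation of the Gerstenhaber bracket \cite{EuC}; we include a short proof.

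\begin{lemma}\label{lem:bracket}
For $z\in Z_w$ with $w<h-2$ we have $[z\theta,\upsilon]=-2hz\upsilon$. The map $Z_w\to\HH^1_w$, $z\mapsto z\theta$, is bijective.
\end{lemma}

\begin{proof}
The fifth term of the minimal bimodule resolution is generated in weight $h+2$. Maps from it to $\Lambda$ have weight at least $-h-2$, which is greater than $w-2h$. Therefore $[z,\upsilon]\in\HH^5$ vanishes, and $z\upsilon\neq0$ if $z\neq0$. The Leibniz rule gives $[z\theta,\upsilon]=z[\theta,\upsilon]=-2hz\upsilon$. So $z\mapsto z\theta$ is injective, and it is bijective by Theorem \ref{thm:HH}.
\end{proof}

We recall how types $\bL$ and $\bD$ arise from type $\bA$. The reflection $g$ of the graph permutes the arrows of $P(\bA_{h-1})$, and $g(x)=(-1)^{h-1}x$. If $h=2n+1$, then $P(\bA_{h-1})$ is a double cover of $P(\bL_n)$ with deck transformation $g$. Its modules are the $\Z/2$-graded $P(\bL_n)$-modules, and $x$ descends to $P(\bL_n)$. If $h=2n-2$, then $P(\bD_n)$ is graded Morita equivalent to the skew group algebra $P(\bA_{h-1})\rtimes\langle g\rangle$, see \cite{RR}.

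\begin{lemma}\label{lem:acts}
Let $m$ be an exponent with $2\leq m\leq h/3$, let $w=2m-2$, and let $0\neq z\in Z_w$. There is a graded module on which multiplication by $z$ is stably non-zero.
\end{lemma}

\begin{proof}
We may pass to a finite extension $K$ of $k$, since a $\Lambda\otimes K$-module $M$ is a summand of $M\otimes_kK$. If $z$ is stably zero on the module $f\Lambda\subset\Lambda$, then it extends to a map $\Lambda\to f\Lambda$, so $zf\in f\Lambda f$. Put $j=h-2m$ and note that $w-j<j$. It suffices to find $f\in\Lambda_j$ with
\[zf\neq0,\qquad f\Lambda_{w-j}f=0.\]

In type $\bA$ we have $z=x^{m-1}$ up to a scalar. Let $f$ be the inclusion $X_m\to X_{h-m}$. Then $zf\neq0$, and paths in the opposite direction have length at least $j$.

In type $\bL$, take the image of this $f$. It is a closed path at the vertex $m$. Closed paths of odd length at $m$ have length at least $j$, and $w-j$ is odd.

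In type $\bD$, $m$ is odd, so $z=x^{m-1}$ is central in the skew group algebra. Multiply the previous $f$ by $g$ to get an element of the corner at $e_m$. Elements of this corner of weight less than $j$ do not involve $g$. So the products in question lie in $e_mP(\bA_{h-1})e_m=k[x]/(x^m)$, and they vanish because their weight is $h-2>2m-2$.

In type $\bE_8$ we have $m=7$ and $w-j<0$. Any $f$ with $zf\neq0$ will do, and one exists because the socle has weight $w+j$.

In types $\bE_6$ and $\bE_7$ we have $m=4$ and $m=5$, respectively. Let $1$ be the end of a longest arm and $2$ its neighbor. In the extended diagram $1$ is an extending vertex, so the center of the preprojective algebra of that diagram maps onto the corner at $1$ \cite{CBH}. The same then holds for its quotient $\Lambda$. The recursion for $H_w$ gives $e_1\Lambda_we_1\neq0$. Hence $ze_1\neq0$.

For $\bE_6$, the socle of $e_1\Lambda$ is $e_1\Lambda_{10}e_5$, where $5$ is the end of the other long arm. So $zf\neq0$ for some $f\in e_1\Lambda_4e_5$, and $e_5\Lambda_2e_1=0$.

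For $\bE_7$ we have $w=j=8$, and $ze_2\neq0$ because $ze_1$ is not in the socle. By the recursion, $e_2\Lambda_8e_2$ has dimension $2$. Multiplication into $e_2\Lambda_{16}e_2\cong k$ is a non-degenerate form on this plane. It is symmetric, since the plane contains the central element $ze_2$. After a quadratic extension the isotropic vectors span the plane, so one of them satisfies $zf\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The automorphism $\phi$ fixes the isomorphism classes of the simple modules $S_i$, so we may assume that it fixes the $e_i$. The given isomorphism of exact functors is a scalar $c_i$ on $S_i$. Therefore $\phi$ acts on $\bigoplus\Ext^1(S_i,S_j)=(\m/\m^2)^\vee$ by conjugation with these scalars. Hence $[\phi]\in\Out_2(\Lambda)$.

Suppose that $[\phi]\in\Out_{w+1}(\Lambda)\setminus\Out_{w+2}(\Lambda)$ with $1\leq w\leq r-2$. By Lemmas \ref{lem:leading} and \ref{lem:bracket}, its leading term has class $z\theta$ with $0\neq z\in Z_w$. By Theorem \ref{thm:HH}, $w=2m-2$ for an exponent $m$, and $2\leq m\leq h/3$. Transporting a cocycle for $\upsilon$ along $\phi$, we get
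\[\phi_*\upsilon=\upsilon+[z\theta,\upsilon]+\cdots=(1-2hz+z')\upsilon,\]
where $z'$ is central with weights greater than $w$.

On the other hand, $\upsilon_M\in\Ext^6(M,M)$ is natural in $M$, so it is preserved by any exact functor isomorphic to the identity. Thus $(\phi_*\upsilon)_M=\upsilon_M$, and $2hz-z'$ is stably zero on every module. On a graded module, so is its homogeneous component $2hz$. This contradicts Lemma \ref{lem:acts}.
\end{proof}

\section{No other triangulations}\label{sec:classification}

In this section $k$ is algebraically closed of characteristic zero and $\Delta$ is of type $\bA$ or $\bL$.

\begin{theorem}\label{thm:rigid}
Every liftable natural endomorphism $\alpha$ of the identity functor of $\modst(\Lambda)$ is multiplication by a polynomial in $x$.
\end{theorem}

We first deduce the classification.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Theorems \ref{thm:Heller} and \ref{thm:rigid}, the Heller isomorphisms of two triangulated structures with the same shift differ by a central element $z$. It is a unit, as we see on simple modules. The exact triangles of one structure are then obtained from those of the other by multiplying one map by $z^{\pm1}$. So the identity functor, with $z^{\pm1}$ as commutation isomorphism, is an exact equivalence. By Theorem \ref{thm:main}, and since $[\nu]$ is central, it remains to count the $\Out(\Lambda)$-conjugacy classes in $\Out_r(\Lambda)$.

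The group of odd automorphisms $y\mapsto u(y^2)y$ of $k[[y]]$ acts on $\Lambda$, multiplying each arrow by $u(x)$. The series $y+cy^{2m-1}+\cdots$ acts with leading term $cx^{m-1}\theta$. By Lemmas \ref{lem:leading} and \ref{lem:bracket} and successive approximation, each non-trivial class in $\Out_r(\Lambda)$ comes from such a series with $c\neq0$ and $h/3<m<h/2$. Rescaling $y$ makes $c=1$. Conjugation by $y+\gamma y^{2i+1}$ changes the coefficient of $y^{2m-1+2i}$ by $\pm2\gamma(m-1-i)$ and preserves the lower ones. So the series is conjugate to $y+y^{2m-1}$ modulo $y^{4m-3}$. The remaining terms act trivially, because $4m-3\geq h-1$. Hence there is one conjugacy class for each $m$, besides the trivial one.
\end{proof}

We now prepare the proof of Theorem \ref{thm:rigid} in type $\bA$. Let $d\colon P\to NP$ be a morphism in $\proj(\Lambda)$ with $(Nd)d=0$. Choose a submodule $K\subset P$ with $d(K)=0$ and $\im d\subset NK$, for example $\ker d$. Choose $a\colon P\to P$ preserving $K$ and inducing $\alpha_{P/K}$, and put
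\[t(P,d)=\langle d,a\rangle.\]

\begin{lemma}\label{lem:t}
The scalar $t(P,d)$ does not depend on the choices. It is additive for upper triangular $d$. For fixed $d$, the scalar $t(P,dg)$ is linear in those $g$ which satisfy $dg=(Ng)d$. If $t=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $a'$ be a choice for $K'=\ker d$. By naturality of $\alpha$, the map $P/K\to P/K'$ induced by $a-a'$ factors through $P$. So $a-a'$ is the sum of a map killing $K$ and a map into $K'$. Both are orthogonal to $d$.

If $d$ is upper triangular for $P=P'\oplus P''$, then $K\cap P'$ and the image of $K$ in $P''$ are valid choices for the diagonal entries. The three quotients form a short exact sequence. Since $\alpha$ is liftable, we can take $a$ upper triangular with valid diagonal entries. This gives additivity. Linearity holds because $\ker d$ is a valid choice for all $dg$. The last claim follows by taking orthogonals as in \eqref{eq:orthogonal}.
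\end{proof}

We identify $\proj(\Lambda)$ with $\modst(R)$ as in Example \ref{ex:A}. Then $N$ is the Serre functor $\Omega_R\cong\Omega_R^{-1}$. So $t$ is a function of pairs $(X,d)$, where $d\in\Ext^1_R(X,X)$ has zero Yoneda square.

Let $B=k[[s]][x,c]/(x^h-s^3c)$. A \emph{family} is a $B$-module $\cM$ which is free of finite rank over $k[[s]]$. A bar denotes reduction modulo $s$. The $R$-module $\cM/s^2\cM$ is a self-extension of $\overline{\cM}$. Its class $d$ has zero square, because $\cM/s^3\cM$ is still an $R$-module. We write $t(\cM)=t(\overline{\cM},d)$. Every pair $(X,d)$ arises in this way. Indeed, $d^2$ is the obstruction to extending a first order deformation to second order, so there is a matrix $x_0+sx_1+s^2x_2$ inducing $d$ whose $h$-th power is divisible by $s^3$. Note that replacing $s$ with $\zeta s$, for $\zeta\in k^\times$, multiplies $d$ and $t(\cM)$ by $\zeta^{-1}$.

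The induction in the next proof follows Auslander's treatment of relations in Grothendieck groups \cite{Aus}.

\begin{lemma}\label{lem:additive}
The function $t$ is additive on short exact sequences of families.
\end{lemma}

\begin{proof}
For $\xi\colon\cM'\hookrightarrow\cM\twoheadrightarrow\cM''$, put $\df\xi=t(\cM)-t(\cM')-t(\cM'')$. Let $E(\xi)$ be the cokernel of $\Hom_R(-,\overline{\cM})\to\Hom_R(-,\overline{\cM''})$. We use induction on the length of this functor. If it is zero, then $\bar\xi$ splits, and $\df\xi=0$ by Lemma \ref{lem:t}.

Given a map of families $f\colon\cN\to\cM''$, let $\xi f$ be the pullback of $\xi$. Let $\xi^f$ be the sequence with epimorphism $\cM\oplus\cN\to\cM''$. Its first term is the middle term of $\xi f$, and
\begin{equation}\label{eq:defect}
\df\xi=\df(\xi f)+\df(\xi^f),\qquad E(\xi^f)=E(\xi)/E(\xi f).
\end{equation}
In particular, two sequences ending in the same family have equal defects if the reductions of their epimorphisms factor through each other. To see this, apply \eqref{eq:defect} to each of them, with $f$ the epimorphism of the other.

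Suppose that $\bar\xi\neq0$. By \eqref{eq:defect}, it suffices to find $f$ with $\bar\xi\bar f\neq0$ and $\df(\xi f)=0$. Let $d''$ be the class attached to $\cM''$. Choose $y\colon X_i\to\overline{\cM''}$ with $\bar\xi y\neq0$. We may assume that the Yoneda product $\bar\xi d''y$ vanishes. Otherwise we replace $y$ with a map $\Omega_RX_i\to\overline{\cM''}$ representing $d''y$, and use that $d''$ has zero square.

Let $\mu\in\cM''$ lift $y(1)$. Let $p\in k[[s^3]][c]$ be a monic polynomial annihilating $\cM''$. The ideal $I=(s,x^i)\subset B$ is free over $k[[s]][c]$, with basis
\[s,\ sx,\ \dots,\ sx^{i-1},\ x^i,\ \dots,\ x^{h-1}.\]
So $\cN=I/pI$ is a family, and $\overline{\cN}=(X_i\oplus X_{h-i})\otimes k[c]/(\bar p)$, the two summands being generated by $s$ and $x^i$. Define $f\colon\cN\to\cM''$ by $f(q)=q\mu/s$. Then $\bar f$ restricts to $y$ on $X_i$, and to a representative of $d''y$ on $X_{h-i}=\Omega_RX_i$. Since $c$ acts on $\xi$, the class $\bar\xi\bar f$ vanishes on the whole second summand. It is non-zero on the first.

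Let $\omega$ be a primitive cube root of unity. The automorphism $s\mapsto\omega s$ of $B$ preserves $I$ and $p$, so it identifies $\cN$ with its own twist. It acts by $\omega$ on the first summand of $\overline{\cN}$ and trivially on the second. The twist of $\xi f$ is therefore a sequence ending in $\cN$ whose reduction has class $\omega^{\pm1}\bar\xi\bar f$. By the remark after \eqref{eq:defect}, it has the same defect as $\xi f$. But twisting multiplies defects by $\omega^{-1}$. Hence $\df(\xi f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We begin with type $\bA$. For $1\leq m\leq h/3$, let $\cM_m$ be the family $k[[x]]$ with $s=x^m$. Its class $d_m$ generates $\Ext^1_R(X_m,X_m)\cong k[x]/(x^m)$. Hence $\langle d_m,x^i\rangle$ is non-zero for $i=m-1$ and zero for $i\geq m$. Subtracting a polynomial in $x$ from $\alpha$, we may assume that $t(\cM_m)=0$ for all these $m$. By Lemma \ref{lem:t}, it suffices to show that $t$ now vanishes on all families.

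Let $\cM'\subset\cM$ be families with simple quotient $B/(s,x,c-\gamma)$. By Lemma \ref{lem:additive} and a pullback, $t(\cM)-t(\cM')$ depends only on $\gamma$. It is zero for $\cM=k[[\pi]]$ with $s=\pi^h$ and $x=\gamma^{1/h}\pi^3$, since then $\cM'=\pi\cM\cong\cM$. Therefore $t(\cM)$ depends only on $\cM[s^{-1}]$, and it is additive in this module. We may thus assume that $\cM[s^{-1}]$ is a finite field extension of $k((s))$, and that $\cM=k[[\pi]]$ is its ring of integers.

If $x$ acts as zero, then $d=0$. Otherwise we can choose $\pi$ so that $x=\pi^a$. Let $b$ be the valuation of $s$; then $3b\leq ah$. For any $g\in k[[\pi]]$, consider the family
\[\cM(g)=k[[\pi,s]]/(\pi^b-sg),\qquad x=\pi^a,\qquad c=\pi^{ah-3b}g^3.\]
Our $\cM$ is of this form, with $g$ a unit. All $\cM(g)$ have reduction $k[\pi]/(\pi^b)$, and the class of $\cM(g)$ is $g$ times that of $\cM(1)$. By the linearity in Lemma \ref{lem:t}, it suffices to treat $g=\pi^i$ with $0\leq i<b$. One composition factor of $\cM(\pi^i)[s^{-1}]$ is $k((\pi))$ with $s=\pi^{b-i}$, and the others are killed by $x$. After decreasing $b$, we are reduced to $\cM=k[[\pi]]$ with $x=\pi^a$ and $s=\pi^b$.

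Let $\zeta$ be a primitive $a$-th root of unity. The substitution $\pi\mapsto\zeta\pi$ gives $t(\cM)=\zeta^bt(\cM)$. So $t(\cM)=0$ unless $b=am$ for some $m$. In that case $m\leq h/3$ and $\cM\cong\cM_m^{\oplus a}$, so again $t(\cM)=0$.

Now let $\Delta=\bL_n$. The transformation $\alpha$ commutes with $\Omega$, hence with $(-)_\nu\cong\Omega^3$. If $M$ is $\Z/2$-graded, the parity operator is an isomorphism $M\cong M_\nu$. By naturality, $\alpha_M$ commutes with it, i.e.~$\alpha_M$ is even. So $\alpha$ induces a natural endomorphism of the identity of $\modst(P(\bA_{2n}))$. It is liftable, as we see by taking even parts of lifts. By the case of type $\bA$, $\alpha$ agrees with a polynomial in $x$ on all $\Z/2$-graded modules. Every module $M$ is a summand of one of these, namely $M\oplus M_\nu$.
\end{proof}

\begin{thebibliography}{RVdB20}

\bibitem[Ami07]{Ami} C.~Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France 135 (2007).

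\bibitem[Aus84]{Aus} M.~Auslander, \emph{Relations for Grothendieck groups of Artin algebras}, Proc. Amer. Math. Soc. 91 (1984).

\bibitem[BP06]{BP} H.-J.~Baues and T.~Pirashvili, \emph{Comparison of MacLane, Shukla and Hochschild cohomologies}, J. Reine Angew. Math. 598 (2006).

\bibitem[BES07]{BES} J.~Bia{\l}kowski, K.~Erdmann and A.~Skowro\'nski, \emph{Deformed preprojective algebras of generalized Dynkin type}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[B\"ok85]{Bok} M.~B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, Bielefeld preprint, 1985.

\bibitem[BBK02]{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory 5 (2002).

\bibitem[Che+26]{Che} X.-W.~Chen, S.~O.~Ivanov, J.~Liu, X.-S.~Lu, V.~Sosnilo and C.~Zhang, \emph{Pretriangulated categories failing (TR4)}, arXiv:2608.09777.

\bibitem[CBH98]{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

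\bibitem[DM26a]{DM} J.~D\'iaz Cabrera and F.~Muro, \emph{An exotic finite pretriangulated category over any algebraically closed field}, arXiv:2608.15203.

\bibitem[DM26b]{DM2} J.~D\'iaz Cabrera and F.~Muro, \emph{A cohomology operation encoding the octahedral axiom}, arXiv:2610.35232.

\bibitem[Dri04]{Dri} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[EE06]{EE} P.~Etingof and C.-H.~Eu, \emph{Hochschild and cyclic homology of preprojective algebras of ADE quivers}, arXiv:math/0609006.

\bibitem[Eu07]{EuT} C.-H.~Eu, \emph{Hochschild and cyclic (co)homology of preprojective algebras of quivers of type T}, arXiv:0710.4176.

\bibitem[Eu10]{EuC} C.-H.~Eu, \emph{The calculus structure of the Hochschild homology/cohomology of preprojective algebras of Dynkin quivers}, J. Pure Appl. Algebra 214 (2010).

\bibitem[HL26]{HL} P.~He and B.~Le, \emph{From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684.

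\bibitem[Hel68]{Hel} A.~Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. 74 (1968).

\bibitem[Her16]{Her} S.~Hermes, \emph{Minimal model of Ginzburg algebras}, J. Algebra 459 (2016).

\bibitem[KST07]{KST} H.~Kajiura, K.~Saito and A.~Takahashi, \emph{Matrix factorizations and representations of quivers II: type ADE case}, Adv. Math. 211 (2007).

\bibitem[Lan75]{Lan} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[Lur17]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mur20]{Mur20} F.~Muro, \emph{The first obstructions to enhancing a triangulated category}, Math. Z. 296 (2020).

\bibitem[Mur22]{Mur22} F.~Muro, \emph{Enhanced finite triangulated categories}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[MSS07]{MSS} F.~Muro, S.~Schwede and N.~Strickland, \emph{Triangulated categories without models}, Invent. Math. 170 (2007).

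\bibitem[PW92]{PW} T.~Pirashvili and F.~Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992).

\bibitem[RR85]{RR} I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the representation theory of Artin algebras}, J. Algebra 92 (1985).

\bibitem[RVdB20]{RVdB} A.~Rizzardo and M.~Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. 191 (2020).

\bibitem[Sch10]{Sch} S.~Schwede, \emph{Algebraic versus topological triangulated categories}, in Triangulated categories, London Math. Soc. Lecture Note Ser. 375, 2010.

\bibitem[Zha26]{Zha} C.~Zhang, \emph{A nontopological triangulated category which is $\theta$-dg enhanced}, arXiv:2610.25198.

\end{thebibliography}

\end{document}
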